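\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}

\title{An elementary proof of the $37/24$-criterion for\\ Wright-type equations with negative Schwarzian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\'iaz, Has\'ik, Kopfov\'a and Trofimchuk extended Wright's $37/24$-condition for global stability to the equation $x'(t)=f(x(t-1))$ with a decreasing nonlinearity of negative Schwarzian. Their proof depends on the theory of slowly oscillating periodic solutions and on interval arithmetic. We give a short proof that needs neither, and that also covers unimodal $f$. It rests on a single inequality between the extreme values of a bounded entire solution. Replacing $x$ by $-x$ reverses this inequality, so no oscillation can persist.
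\end{abstract}

\section{Introduction}

The substitution $y=e^{-x}$ turns the delayed logistic equation $y'(t)=\alpha y(t)(1-y(t-1))$, $y>0$, into
\begin{equation}\label{wright}
x'(t)=\alpha\bigl(e^{-x(t-1)}-1\bigr),\qquad \alpha>0.
\end{equation}
In 1955, Wright \cite{W} proved that all solutions of \eqref{wright} tend to zero when $\alpha\le 3/2$. He also announced, without giving the calculations, that $3/2$ can be replaced by $37/24$. The conjecture bearing his name asserts the same for all $\alpha\le\pi/2$. It was proved with computer assistance by B\'anhelyi, Csendes, Krisztin and Neumaier \cite{BCKN} for $\alpha\le1.5706$, and by van den Berg and Jaquette \cite{BJ} in the remaining range.

Liz, Pinto, Robledo, Tkachenko and Trofimchuk \cite{LPRTT} placed \eqref{wright} in the class of equations
\begin{equation}\label{eq}
x'(t)=f(x(t-1)),
\end{equation}
where $f\in C^3(\R)$ satisfies the following conditions $(\mathbf H)$:
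\begin{itemize}
\item[(H1)] $xf(x)<0$ for $x\ne0$, and $f'(0)<0$.
\item[(H2)] $f$ is bounded below and has at most one critical point $x^*$, which is a local extremum.
\item[(H3)] $Sf:=f'''/f'-\frac32(f''/f')^2<0$ for $x\ne x^*$.
\end{itemize}
The zero solution is called a \emph{global attractor} if every solution of \eqref{eq} tends to $0$ as $t\to+\infty$. The same authors proved the following result and proposed its sharp form.

\begin{proposition}[Theorem 1.3 in \cite{LPRTT}]
Under $(\mathbf H)$, the zero solution of \eqref{eq} is a global attractor if $f'(0)\ge-3/2$.
\end{proposition}

\begin{conjecture}[Conjecture 1.2 in \cite{LPRTT}]\label{conj}
The same is true if $f'(0)>-\pi/2$.
\end{conjecture}

In support of the conjecture, Bal\'azs and R\"ost \cite{BR} showed that (H3) rules out a subcritical Hopf bifurcation at $f'(0)=-\pi/2$. D\'iaz, Has\'ik, Kopfov\'a and Trofimchuk \cite{DHKT} then reached the value $-37/24$ for decreasing $f$. Following \cite{BCKN}, they reduce the problem to slowly oscillating periodic solutions and exclude those of small amplitude. For the others they construct two bounding curves in the plane of extreme values. These curves are tangent at the origin, and they are separated by an iteration of $24336$ steps in interval arithmetic.

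We prove their theorem by hand, and without assuming that $f$ is monotone.

\begin{theorem}\label{main}
Assume $(\mathbf H)$ and $-37/24\le f'(0)<0$. Then the zero solution of \eqref{eq} is a global attractor.
\end{theorem}

For decreasing $f$ this is the main theorem of \cite{DHKT}. The last clause of (H2) comes from \cite{LPRTT}. It is not displayed in \cite{DHKT}, but it enters there through \cite[Lemma 2.1]{LPRTT}, and the Appendix shows that the theorem is false without it. The rest of Conjecture \ref{conj} is not addressed here.

Let $m$ and $M$ be the lower and upper limits of a solution that does not tend to zero. We shall prove that
\begin{equation}\label{idea}
\frac1{|m|}-\frac1M>\frac{141}{110}\,c,\qquad c=-\frac{f''(0)}{2f'(0)},
\end{equation}
whatever the sign of $c$. The reflection $x\mapsto-x$ interchanges $|m|$ and $M$ and changes the sign of $c$. It therefore gives the opposite inequality, which is a contradiction.

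Several ingredients are borrowed. The comparison of $f$ with a linear fractional function, the use of extreme values on the limit set, and the idea of bounding both extremes by one M\"obius map come from \cite{LPRTT}. The gain from $3/2$ to $37/24$ comes from the fact that a solution moves slowly near its extreme values. In \cite{DHKT}, where the idea is tentatively attributed to Wright, this fact is expressed by bounds for $x''$.

Two steps are different here. First, we replace the bounds for $x''$ by an energy inequality in the plane $(x(t),x(t-1))$, the phase plane used by Kaplan and Yorke \cite{KY}. This inequality holds for all bounded entire solutions and is compatible with the reflection. Second, we bound the reciprocal of the speed from below by a function that is affine in $c$, after which only polynomials have to be integrated.

Section \ref{S2} collects the consequences of $(\mathbf H)$. Section \ref{S3} proves \eqref{idea}, and Section \ref{S4} applies the reflection. No result from the papers cited above is used in the proof.

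\section{Rational comparison and entire solutions}\label{S2}

Set $h=-f'(0)$ and $g=f/f'(0)$. After the change of time $t\mapsto t/h$, equation \eqref{eq} becomes
\begin{equation}\label{eqg}
x'(t)=-g(x(t-h)),\qquad 0<h\le T:=\frac{37}{24}.
\end{equation}
Here $g$ is bounded above, $g(0)=0$, $g'(0)=1$ and $Sg=Sf$. A solution is \emph{entire} if it is defined on all of $\R$. We write $u_+=\max\{u,0\}$.

The Schwarzian is needed only in the following variant of \cite[Lemma 2.1]{LPRTT}.

\begin{lemma}\label{Lcomp}
With $c=-g''(0)/2$, we have
\begin{equation}\label{G}
xg(x)>0,\qquad 1-cg(x)>0,\qquad g'(x)<(1-cg(x))^2\qquad\text{for all }x\ne0.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is (H1). Let $I$ be the component of $\{g'>0\}$ that contains $0$, and define $q$ on $g(I)$ by $q(g(x))=\sqrt{g'(x)}$. Then
\[
q(0)=1,\qquad q'(0)=-c,\qquad q''(g(x))=\frac{Sg(x)}{2g'(x)^{3/2}}<0.
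\]
Thus $1-cy-q(y)$ vanishes at $y=0$ and increases strictly as $y$ moves away from $0$. Hence $\sqrt{g'(x)}<1-cg(x)$ for all $x\ne0$ in the closure of $I$.

If $I\ne\R$, then $I$ is a half-line with endpoint $x^*$. Beyond $x^*$ we have $g'<0$ by (H2), and $g(x)$ lies between $0$ and $g(x^*)$. So \eqref{G} holds there too.
\end{proof}

For each $p\ne0$, the function $px(t)$ solves \eqref{eqg} with $g$ replaced by $p\,g(\cdot/p)$. This new nonlinearity satisfies \eqref{G} with $c$ replaced by $c/p$. We refer to this as \emph{scaling by $p$}.

\begin{lemma}\label{Lcons}
Suppose that $g\in C^1(\R)$ satisfies \eqref{G}, and let $G(x)=\int_0^xg$. Then
\begin{gather}
\frac1{g(x)}>\frac1x+c\quad(x>0),\qquad\quad \frac1{|g(x)|}>\frac1{|x|}-c\quad(x<0),\label{rat}\\
\frac1{g(x)}\ge\frac1{\sqrt{2G(x)}}+\frac{2c}3\quad(x>0).\label{Gbound}
\end{gather}
\end{lemma}

\begin{proof}
The function $g/(1-cg)$ has the sign of $x$, and its derivative $g'/(1-cg)^2$ is less than $1$ for $x\ne0$. So its absolute value is less than $|x|$, which gives \eqref{rat}. For $x>0$ and $y=g(x)$, we have
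\[
G(x)\ge\int_0^x\frac{gg'}{(1-cg)^2}=\int_0^y\frac{v\,dv}{(1-cv)^2}\ge\frac{y^2}{2(1-2cy/3)^2}.
\]
The last step is Jensen's inequality for the probability measure $2v\,dv/y^2$ on $[0,y]$, whose mean is $2y/3$. This proves \eqref{Gbound}.
\end{proof}

The next lemma is standard; compare \cite[Section 3]{LPRTT}.

\begin{lemma}\label{Llimit}
Suppose that a solution of \eqref{eqg} does not tend to $0$. Then its lower and upper limits $m,M$ at $+\infty$ are finite, and $m<0<M$. Each of $m,M$ is attained by an entire solution with values in $[m,M]$.
\end{lemma}

\begin{proof}
Let $x$ be the solution, defined on $[-h,\infty)$, and let $K=\sup g$. If $t\ge h$ and $x'(t)<0$, then $x(t-h)>0$, and hence $x(t)>-Kh$. So $x$ cannot decrease while it is below $-Kh$, and it is bounded below. Consequently $x'$ is bounded above, and the same argument bounds $x$ from above.

Choose $t_n\to+\infty$ with $x(t_n+h)\to m$. By the Arzel\`a--Ascoli theorem, a subsequence of $x(t_n+\cdot)$ converges locally uniformly to an entire solution $w$ with values in $[m,M]$ and $w(h)=m$. Since $w'(h)=0$, we have $w(0)=0$, so $m\le0\le M$. If $M=0$, then $w'\ge0$, and so $m=w(h)\ge0$. Thus $M=0$ implies $m=0$. In the same way, $M$ is attained by an entire solution, and $m=0$ implies $M=0$.
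\end{proof}

\section{A bound for the minimum of an entire solution}\label{S3}

In this section $g\in C^1(\R)$ is any function that satisfies \eqref{G} for some $c\in\R$. We consider an entire solution $x$ of \eqref{eqg} that attains its minimum $m<0$ and is bounded above by a number $M>0$. After a shift of time, $x(h)=m$. Then $x'(h)=0$, so that
\begin{equation}\label{min}
x(0)=0,\qquad |m|=\int_0^hg(x(-t))\,dt.
\end{equation}
Set $\lambda=31/110$ and $\kappa=1-\lambda$. Our aim is the inequality
\begin{equation}\label{goal}
\frac1{|m|}-\frac1M>(1+\lambda)c.
\end{equation}

In view of \eqref{min}, we must show that $x$ cannot fall to zero too quickly. The following energy inequality limits its speed near the level $M$.

\begin{lemma}\label{Lenergy}
Let $N>0$ be such that $g(x(t))\ge-N$ for all $t$. Then
\[
G(x(t-h))\le N\,(M-x(t))\qquad\text{whenever }x(t-h)>0.
\]
\end{lemma}

\begin{proof}
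As long as $x(t-h)>0$, the function $E(t)=G(x(t-h))+Nx(t)$ satisfies
\[
E'(t)=-g(x(t-h))\,\bigl[g(x(t-2h))+N\bigr]\le0.
\]
Given such a $t$, let $t_0<t$ be the last earlier time with $x(t_0-h)=0$. Then $E(t)\le E(t_0)=Nx(t_0)\le NM$. The time $t_0$ exists, since otherwise $x$ would be positive and decreasing on $(-\infty,t-h]$. It would then have a limit $\ell\in(0,M]$ at $-\infty$, while $x'\to-g(\ell)\ne0$.
\end{proof}

Next we normalize a hypothetical counterexample to \eqref{goal}. Write $r(x)=x/(1+cx)$. The use of Jensen's inequality below is taken from \cite[Lemma 3.2]{LPRTT}.

\begin{lemma}\label{Lnorm}
If \eqref{goal} fails, then after scaling by a suitable $p>0$ we have
\begin{equation}\label{norm}
c<\frac12,\qquad |m|=\frac1{1+\lambda c},\qquad x(t)\le\frac1{1-c}\quad\text{for all }t.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=1/|m|-\lambda c$. The failure of \eqref{goal} means that $1/M+c\ge p$. So scaling by $p$ gives \eqref{norm}, provided that $p>0$ and $p>2c$. Both are clear if $c\le0$.

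Let $c>0$ and $P=r(M)$, so that $1/P\ge p$. By \eqref{rat}, $x'\ge-P$. Hence $x(-t)\le Pt$ and $g(x(-t))\le r(Pt)$ for $t\ge0$. Since $r$ is concave on $[0,\infty)$, \eqref{min} gives
\[
|m|\le\int_0^Tr(Pt)\,dt\le T\,r(PT/2).
\]
Now $2/T^2=1152/1369>5/6$ and $1/T=24/37>\lambda+1/3$. Therefore
\[
p+\lambda c=\frac1{|m|}\ge\frac2{T^2P}+\frac cT>\frac56\,p+\Bigl(\lambda+\frac13\Bigr)c,
\]
that is, $p>2c$.
\end{proof}

Assume \eqref{norm} from now on. By \eqref{rat},
\begin{equation}\label{range}
-\frac1{1-\kappa c}<g(x(t))<1\qquad\text{for all }t.
\end{equation}
Wherever $x(t)>0$, we use the variable $z(t)=r(x(t))$. It satisfies
\begin{equation}\label{z}
g(x(t))<z(t)\le1,\qquad x=\frac z{1-cz},\qquad z'(t)=-(1-cz(t))^2\,g(x(t-h)).
\end{equation}
For $0\le s<1$, put $\sigma=\sqrt{2(1-s)}$ and $\theta=\theta_0+c\,\theta_1$, where
\[
\theta_0(s)=\begin{cases}1,& s\le\frac12,\\[1mm] \dfrac1\sigma,& s>\frac12,\end{cases}
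\qquad\quad
\theta_1(s)=\begin{cases}2s,& s\le\frac12,\\[1mm] \dfrac{3s-1-\kappa}{2\sigma}+\dfrac23,& s>\frac12.\end{cases}
\]
The next lemma says that $z$ needs a time of at least $\theta(s)\,ds$ to descend from $s+ds$ to $s$.

\begin{lemma}\label{Lspeed}
If $x(t)>0$ and $z(t)<1$, then $-z'(t)\,\theta_+(z(t))\le1$.
\end{lemma}

\begin{proof}
Let $s=z(t)$ and $y=g(x(t-h))$. By \eqref{z}, we may assume that $y>0$, and we have to prove that
\[
Q:=\frac1{(1-cs)^2\,y}\ge\theta(s).
\]
If $s\le1/2$, this follows from $y<1$ and $(1-cs)^{-2}\ge1+2cs$.

Let $s>1/2$, so that $\sigma<1$. We apply Lemma \ref{Lenergy} with $N=1/(1-\kappa c)$ and with the upper bound $1/(1-c)$ in place of $M$:
\[
2G(x(t-h))\le\frac2{1-\kappa c}\Bigl(\frac1{1-c}-\frac s{1-cs}\Bigr)=\frac{\sigma^2}{(1-\kappa c)(1-c)(1-cs)}.
\]
Together with \eqref{Gbound}, this gives
\begin{equation}\label{Q}
Q\ge\frac{(A_0A_\kappa A_1)^{-1/2}}\sigma+\frac{2c}{3(1-cs)^2},\qquad\text{where }A_k=\frac{1-cs}{1-kc}>0.
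\end{equation}
For $k\in\{0,\kappa,1\}$, we have
\[
-\ln A_k\ge1-A_k=c(s-k)-c^2\,\frac{k(k-s)}{1-kc}.
\]
The last fraction vanishes for $k=0$. For $k=\kappa$ and $k=1$ it is at most $(1-s)/(1-c)$, because $k-s\le1-s$ and $0<k/(1-kc)\le1/(1-c)$. Using $e^u\ge1+u$ and $(1-s)/\sigma=\sigma/2<1/2$, we obtain
\[
\frac{(A_0A_\kappa A_1)^{-1/2}}\sigma\ge\frac1\sigma+c\,\frac{3s-1-\kappa}{2\sigma}-\frac{c^2}{2(1-c)}.
\]
The second term in \eqref{Q} is nondecreasing in $s$ for either sign of $c$. It is therefore at least its value at $s=1/2$, which is
\[
\frac{2c}3+\frac{2c^2(4-c)}{3(2-c)^2}.
\]
Adding the two estimates and recalling that $c<1/2$, we find
\[
Q-\theta(s)\ge\frac{2c^2(4-c)}{3(2-c)^2}-\frac{c^2}{2(1-c)}=\frac{c^2(4-8c+c^2)}{6(1-c)(2-c)^2}\ge0.\qedhere
\]
\end{proof}

The following computation accounts for both constants, $37/24=1+13/24$ and $\lambda=31/110$.

\begin{lemma}\label{Lint}
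We have $\theta_1\ge0$ and
\[
\int_0^1\theta_0\,ds=\frac32,\qquad\int_0^1\theta_1\,ds<1,\qquad\int_0^1(1-s)\,\theta_0\,ds=\frac{13}{24},\qquad\int_0^1(1-s)\,\theta_1\,ds=\lambda.
\]
\end{lemma}

\begin{proof}
On $(1/2,1)$ we use $\sigma\in(0,1)$ as the variable. Then $1-s=\sigma^2/2$, $|ds|=\sigma\,d\sigma$, and
\[
\sigma\theta_0=1,\qquad\sigma\theta_1=\frac{1+\lambda}2+\frac23\,\sigma-\frac34\,\sigma^2>0.
\]
Writing the contribution of $[0,1/2]$ first, we get for the four integrals
\begin{gather*}
\frac12+1=\frac32,\qquad\quad\frac14+\Bigl(\frac{1+\lambda}2+\frac13-\frac14\Bigr)=\frac56+\frac\lambda2<1,\\
\frac38+\frac16=\frac{13}{24},\qquad\quad\frac16+\Bigl(\frac{1+\lambda}{12}+\frac1{12}-\frac3{40}\Bigr)=\frac{31}{120}+\frac\lambda{12}=\lambda.\qedhere
\end{gather*}
\end{proof}

\begin{theorem}\label{Tmin}
Let $g\in C^1(\R)$ satisfy \eqref{G}. If an entire solution of \eqref{eqg} attains its minimum $m<0$ and is bounded above by $M>0$, then \eqref{goal} holds.
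\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{Lnorm}, we may assume \eqref{norm}. Set $\Theta(s)=\int_0^s\theta$.

Let $t>0$ and $s>0$ be such that $g(x(-t))>s$. Then $z(-t)>s$, while $x(0)=0$. So there is an interval $(t_1,t_2)\subset(-t,0)$ on which $0<z<s$ and at whose left and right ends $z$ equals $s$ and $0$. By Lemma \ref{Lspeed},
\[
\Theta(s)\le\int_0^s\theta_+=\int_{t_1}^{t_2}-z'\,\theta_+(z)\le t_2-t_1<t.
\]
Hence the set $\{t\in[0,h]:g(x(-t))>s\}$ has measure at most $(T-\Theta(s))_+$. Let $b$ be the maximum of $g(x(\cdot))$ on $[-h,0]$; by \eqref{range}, $b<1$. Integration over the levels $s$ in \eqref{min} gives
\begin{equation}\label{cake}
\frac1{1+\lambda c}=|m|\le\int_0^b(T-\Theta(s))_+\,ds.
\end{equation}
On the other hand, by Lemma \ref{Lint},
\begin{equation}\label{lin}
\int_0^1(T-\Theta(s))\,ds=T-\int_0^1(1-s)\,\theta(s)\,ds=1-\lambda c.
\end{equation}

\emph{Case $c\le0$.} Here $\theta\le\theta_0$, so $\Theta\le3/2<T$. Since $b<1$, \eqref{cake} and \eqref{lin} give $1/(1+\lambda c)<1-\lambda c$. As $1+\lambda c>0$, this is impossible.

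\emph{Case $0<c<1/2$.} Here $\theta\ge\theta_0\ge1/\sigma$ on $[0,1)$, so $\int_s^1\theta\ge\sigma$. Also $\Theta(1)<3/2+c$. Thus
\[
\Theta(s)-T<c-\frac1{24}-\sigma<d-\sigma,\qquad\text{where }d=\frac{11}{12}\,c.
\]
It now follows from \eqref{cake} and \eqref{lin} that
\[
\frac{\lambda^2c^2}{1+\lambda c}=\frac1{1+\lambda c}-(1-\lambda c)\le\int_0^1(\Theta(s)-T)_+\,ds\le\int_0^d(d-\sigma)\,\sigma\,d\sigma=\frac{d^3}6.
\]
Consequently,
\[
\lambda^2\le\frac16\Bigl(\frac{11}{12}\Bigr)^3c\,(1+\lambda c)<\frac16\cdot\frac45\cdot\frac12\cdot\frac76=\frac7{90}<0.078.
\]
But $\lambda>0.28$, so $\lambda^2>0.0784$. This contradiction completes the proof.
\end{proof}

\section{A bound for the maximum and the proof of Theorem \ref{main}}\label{S4}

Theorem \ref{Tmin} allows either sign of $c$, so the maximum needs no separate analysis.

\begin{corollary}\label{Cmax}
Let $g\in C^1(\R)$ satisfy \eqref{G}. If an entire solution of \eqref{eqg} attains its maximum $M>0$ and is bounded below by $m<0$, then
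\[
\frac1{|m|}-\frac1M<(1+\lambda)c.
\]
\end{corollary}

\begin{proof}
Scaling by $p=-1$ replaces $c$ by $-c$. It produces an entire solution that attains its minimum $-M$ and is bounded above by $|m|$. By Theorem \ref{Tmin}, $1/M-1/|m|>-(1+\lambda)c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We pass to equation \eqref{eqg}, whose nonlinearity satisfies \eqref{G} by Lemma \ref{Lcomp}. Suppose that some solution does not tend to zero. Lemma \ref{Llimit} provides numbers $m<0<M$ and two entire solutions with values in $[m,M]$, one attaining $m$ and the other attaining $M$. Applying Theorem \ref{Tmin} to the first and Corollary \ref{Cmax} to the second, we obtain
\[
(1+\lambda)c<\frac1{|m|}-\frac1M<(1+\lambda)c,
\]
a contradiction.
\end{proof}

\section*{Appendix: The critical point in (H2) must be an extremum}

This example is not needed for the proof. It shows that ``decreasing'' in the theorem of \cite{DHKT} has to be read as $f'<0$, which is what (H2) requires of a monotone $f$. Let
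\[
f(x)=-100\tanh\bigl((x+\varepsilon)^3-\varepsilon^3\bigr),\qquad\varepsilon=\frac1{20}.
\]
This function is bounded and strictly decreasing, with $f(0)=0$ and $f'(0)=-3/4$. Its only critical point is $-\varepsilon$, and elsewhere $Sf=-18(x+\varepsilon)^4-4(x+\varepsilon)^{-2}<0$. Moreover, $|f|\le100$ on $\R$, and $|f(x)|\ge50$ for $|x|\ge1$.

Suppose that a solution of \eqref{eq} satisfies $x\ge1$ on an interval of length one. It then decreases until it reaches the value $1$ at some time $t_1$, and $x'\le-50$ on $[t_1,t_1+1]$. In particular, $x(t_1+1)\le-49$. Since $|x'|\le100$, it follows that $x\le-1$ on $[t_1+0.04,\,t_1+1.48]$, an interval of length greater than one. The same argument applies with the signs reversed. Hence the solution with initial value $x\equiv1$ does not tend to zero.

\end{document}
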